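# The Ext vertex operator in the derived category, for every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson, Nekrasov and Okounkov proved that the Ext operator on the localized equivariant K-theory of the Hilbert schemes of points of $\mathbb C^2$ is a vertex operator. We lift their theorem to an isomorphism of Fourier–Mukai kernels, for every smooth projective surface and every line bundle on it. The key step identifies two different McKay transforms with a single sheaf: the ideal of the locus in $\mathrm{Hilb}^n\times\mathrm{Hilb}^k$ where two subschemes meet. As an application, for surfaces with $H^1(\mathcal O)=H^2(\mathcal O)=0$ we compute all cohomology groups of any tensor product of at most $n$ tautological bundles on $\mathrm{Hilb}^n$.

## 1. Introduction

We work over $\mathbb C$. Let $S$ be a smooth connected quasi-projective surface with canonical bundle $K$. Put $H_n=\mathrm{Hilb}^n(S)$, and let $\mathcal I_n$ be the universal ideal on $H_n\times S$. Functors between derived categories are always derived. For $S$ projective and $L$ a line bundle on $S$, put
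$$\mathsf H_L=\pi_*\mathcal Hom(\mathcal I_n,\mathcal I_m\otimes L)\in D^b(H_n\times H_m),\qquad \mathsf E_L=[R\Gamma(S,L)]-[\mathsf H_L],$$
where $\pi$ is the projection along $S$. The K-theoretic *Ext operator* $\mathsf W_L(u)$ is the operator with kernel $\sum_k(-u)^k\Lambda^k\mathsf E_L$.

### 1.1. Previous results

Carlsson and Okounkov [CO] expressed the cohomological Ext operator as a vertex operator, for any surface. Carlsson, Nekrasov and Okounkov [CNO, Theorem 2 and Corollary 1] proved the analogue in the localized equivariant K-theory of $\mathrm{Hilb}(\mathbb C^2)$. As they note, their Theorem 2 is equivalent to an identity of Garsia, Haiman and Tesler [GHT].

Neguţ computed the commutation relations of the Ext operator with deformed $W$-algebras in higher rank. He did this for the plane [N1], and in rational K-theory for moduli of stable sheaves on projective surfaces under suitable hypotheses [N2]. Albion Ferlinc and Wen [AW] proved an analogue for wreath Macdonald polynomials. All of these are statements in cohomology or in Grothendieck groups.

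In the derived category, boundary cases were known. Scala [S1], building on Haiman [H2], computed the McKay transform of a tautological bundle. This is essentially the case $n=1$ of Theorem A(i) below. Krug [K1] found the preimages of tautological bundles and of $\Lambda^kL^{[m]}$ under the equivalence $\Psi$ defined below. His results correspond to the case $k=1$ of Theorem A(ii) and the case $n=0$ of Theorem B.

### 1.2. Notation

Write $S^{\langle n\rangle}=[S^n/\mathfrak S_n]$. Push-forward along $S^{\langle n\rangle}$ includes taking invariants. External powers $E^{\boxtimes j}$ and symmetric powers of complexes obey the Koszul sign rule. For example, $(L[-1])^{\boxtimes j}=L^{\boxtimes j}\otimes\mathrm{sgn}[-j]$. The object $\mathcal I_n^{\boxtimes k}\in D^b(H_n\times S^{\langle k\rangle})$ is the derived tensor product of the $k$ pull-backs of $\mathcal I_n$.

Let $X_n=(H_n\times_{\mathrm{Sym}^nS}S^n)_{\rm red}$, with projections $\rho:X_n\to H_n$ and $p:X_n\to S^n$. There are two McKay equivalences,
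$$\Phi_n=p_*\rho^*:D^b(H_n)\to D^b(S^{\langle n\rangle}),\qquad \Psi_n=(\rho_*p^*-)^{\mathfrak S_n}:D^b(S^{\langle n\rangle})\to D^b(H_n).$$
They are transposes of each other, not inverses. Put $\nabla_n=\Phi_n\Psi_n$. On a product, the subscript indicates the factor on which a functor acts.

A *matching* is a subset $M\subset[n]\times[k]$ whose two projections are injective. It defines a smooth subvariety of codimension $2|M|$,
$$\Delta_M=\{(x,y):x_i=y_j\text{ for all }(i,j)\in M\}\subset S^n\times S^k .$$
The *matching complex* on $S^{\langle n\rangle}\times S^{\langle k\rangle}$ is
$$\mathcal C_{n,k}=\Big[\mathcal O\to\bigoplus_{|M|=1}\mathcal O_{\Delta_M}\to\dots\to\bigoplus_{|M|=r}\mathcal O_{\Delta_M}\otimes\det\mathbb C^M\to\cdots\Big],$$
with $\mathcal O$ in degree $0$. On the summand $M$, the differential is the sum of the maps (restriction)$\,\otimes\,(e\wedge-)$ over all $e\notin M$ such that $M\cup\{e\}$ is a matching.

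For $E\in D^b(S)$ we use the following creation, annihilation and twisting functors (compare [CL, K2]):
$$\begin{aligned}
\mathsf P^j_E&:D^b(S^{\langle \ell\rangle})\to D^b(S^{\langle \ell+j\rangle}),& G&\mapsto \mathrm{Ind}_{\mathfrak S_\ell\times\mathfrak S_j}^{\mathfrak S_{\ell+j}}(G\boxtimes E^{\boxtimes j}),\\
\mathsf Q^j_E&:D^b(S^{\langle \ell+j\rangle})\to D^b(S^{\langle \ell\rangle}),& G&\mapsto \big(\mathrm{pr}_{S^\ell*}(G\otimes(\mathcal O\boxtimes E^{\boxtimes j}))\big)^{\mathfrak S_j},\\
\mathsf T_E&:D^b(S^{\langle \ell\rangle})\to D^b(S^{\langle \ell\rangle}),& G&\mapsto G\otimes E^{\boxtimes \ell}.
\end{aligned}$$
For $\mathsf Q$ we assume that $S$ is projective.

### 1.3. New results

Let $D\subset H_n\times H_k$ be the reduced subscheme of pairs $(Z,W)$ whose supports meet, and let $\mathcal J_{n,k}$ be its ideal sheaf.

**Theorem A.** *For every smooth quasi-projective surface and all $n,k\ge0$ there are canonical isomorphisms*
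$$\text{(i)}\ \ \Phi_k^{-1}(\mathcal I_n^{\boxtimes k})\cong\mathcal J_{n,k},\qquad\qquad \text{(ii)}\ \ \Psi_n\Psi_k(\mathcal C_{n,k})\cong\mathcal J_{n,k}.$$
*Consequently $\mathcal I_n^{\boxtimes k}\cong\nabla_k\Psi_n(\mathcal C_{n,k})$.*

The last isomorphism lifts [CNO, Theorem 2], as explained in §4.3. The next theorem lifts [CNO, Corollary 1].

**Theorem B.** *Let $S$ be projective and $L$ any line bundle. Let $\mathbb W_k:D^b(H_n)\to D^b(H_m)$ be the functor with kernel $\mathrm{Sym}^k\mathsf H_L$. Then $\Psi_m^{-1}\mathbb W_k\Psi_n$ has kernel*
$$\mathcal K_k=\pi_*\big(\mathcal C_{n,k}^\vee\otimes\mathcal C_{m,k}\otimes L^{\boxtimes k}\big),$$
*where $\pi$ is the projection along $S^{\langle k\rangle}$. This kernel is an iterated extension of the kernels of the normally ordered functors*
$$\mathrm{Sym}^eR\Gamma(S,L)\otimes\mathsf P^{\,m-d-j}_{\mathcal O}\,\mathsf P^{\,j}_{L[-1]}\,\mathsf T_{LK^{-1}[-2]}\,\mathsf Q^{\,i}_{LK^{-1}[-1]}\,\mathsf Q^{\,n-d-i}_{\mathcal O}.\tag{1}$$
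*Each quadruple $d,e,i,j\ge0$ with $d+e+i+j=k$, $d+i\le n$ and $d+j\le m$ occurs exactly once.*

For $(S,L)=(\mathbb P^2,\mathcal O(-1))$, the complex $\mathsf H_L[1]$ is the vector bundle $\mathsf E$ with fibres $\mathrm{Ext}^1(I,J(-1))$. Thus $\mathrm{Sym}^k\mathsf H_L=\Lambda^k\mathsf E[-k]$, and only $e=0$ contributes. After restriction to $\mathbb C^2$, Theorem B describes the bundles $\Lambda^k\mathsf E$ of [CNO] themselves, and not only their classes.

**Corollary C.** *For every smooth projective $S$ and every $L$, in algebraic K-theory with integer coefficients,*
$$\Psi^{-1}\mathsf W_L(u)\Psi=\Big(\sum_j\mathsf P^j_{\mathcal O}\Big)\Big(\sum_ju^j\mathsf P^j_{L[-1]}\Big)\,u^{L_0}\,\mathsf T_{LK^{-1}}\Big(\sum_iu^i\mathsf Q^i_{LK^{-1}[-1]}\Big)\Big(\sum_i\mathsf Q^i_{\mathcal O}\Big),$$
*where $L_0$ counts points. This is an identity of kernels. It holds equivariantly, without localization, for any linear algebraic group acting on $(S,L)$.*

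Theorem A also has consequences that K-theory cannot detect. For a vector bundle $F$ on $S$, let $F^{[n]}$ be the tautological bundle on $H_n$, with fibre $H^0(F|_Z)$ at $Z$.

**Theorem D.** *Let $S$ be projective with $H^1(\mathcal O_S)=H^2(\mathcal O_S)=0$. For any vector bundles $F_1,\dots,F_k$ and any $n\ge k$, the natural map*
$$H^*(S,F_1)\otimes\dots\otimes H^*(S,F_k)\longrightarrow H^*\big(H_n,F_1^{[n]}\otimes\dots\otimes F_k^{[n]}\big)$$
*is an isomorphism. In particular $H^*(H_n,\mathbb S_\lambda F^{[n]})\cong\mathbb S_\lambda H^*(S,F)$ for every Schur functor with $|\lambda|\le n$, the right side being taken in the graded sense.*

Earlier results in this direction cover global sections [Da], double tensor powers and exterior powers of $L^{[n]}$ [S1], and the Euler characteristic of $\mathrm{Sym}^kL^{[n]}$ when $\chi(\mathcal O_S)=1$ [Ar]. See also [K3, S2].

To my knowledge, Theorems A, B and D are new outside the special cases mentioned. We treat rank one only, and make no claim about the higher-rank or orbifold settings of [N1, N2, AW].

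The proof does not use the formula of [CNO] or any Macdonald polynomial identity, so it also reproves that formula. It compares lengths of complexes with codimensions of their supports, a method used in [BKR, H2].

## 2. Preliminaries

We use the following published results.

**(F1)** $H_n$ is smooth and irreducible of dimension $2n$ [Fo]. For $n\ge1$, the subschemes supported at one given point form a locus of dimension $n-1$ [Br].

**(F2)** $X_n$ is Gorenstein and $\rho$ is finite and flat. The fibre $X_Z=\rho^{-1}(Z)$ is a closed subscheme of $S^n$ whose coordinate ring $R_Z$ is the regular representation of $\mathfrak S_n$. Haiman [H1] proves this for the plane. The statements are étale local on the surface; see also [S1] and [K1, §2].

**(F3)** $\Phi_n$ and $\Psi_n$ are equivalences ([BKR], [H1], [K1, §2]).

**(F4)** (Acyclicity lemma [PS].) Let $F$ be a complex of finite free modules, in degrees $[\alpha,\beta]$, over a regular local ring of dimension $h$. If $\beta-\alpha\le h$ and $H^i(F)$ has finite length for all $i<\beta$, then $H^i(F)=0$ for all $i<\beta$. Hence, if $\beta-\alpha<h$ and all the cohomology has finite length, then $F$ is exact.

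### 2.1. Formal properties

By (F2), the relative dualizing sheaf $\omega$ of $\rho$ is a line bundle, and $\rho_*\omega=(\rho_*\mathcal O)^\vee$. Duality for $\rho$ computes the left adjoint of $\Phi$ and the right adjoint of $\Psi$:
$$\Theta:=\Phi^{-1}=\big(\rho_*(\omega\otimes p^*-)\big)^{\mathfrak S_n},\qquad \Psi^{-1}=p_*(\omega\otimes\rho^*-).$$
In particular $\Psi^{-1}$ is the transpose of $\Theta$. Moreover,
$$\Psi(\mathcal O)=\mathcal O=\Theta(\mathcal O),\qquad (\Psi G)^\vee\cong\Theta(G^\vee).\tag{2}$$

All of this remains true after taking the product with a smooth quasi-projective variety $T$, or with its quotient stack by a finite group. Indeed, the units and counits are isomorphisms on external products, and these generate the derived category.

Over the locus of reduced subschemes, $[X_n/\mathfrak S_n]$ is an open substack of both $H_n$ and $S^{\langle n\rangle}$. There all four functors are the identity.

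### 2.2. Amplitude

A perfect complex has *amplitude in $[\alpha,\beta]$ at a point* if its derived fibre there has cohomology only in these degrees. Equivalently, near the point it is represented by free modules in these degrees. The same bound then holds at every generization of the point.

For $G\in D^b(T\times S^{\langle n\rangle})$, flatness of $\rho$ gives the derived fibres
$$(\Psi G)|_{(t,Z)}=(R_Z\otimes^LG|_t)^{\mathfrak S_n},\qquad(\Theta G)|_{(t,Z)}=(R_Z^*\otimes^LG|_t)^{\mathfrak S_n}.\tag{3}$$
Here the tensor products are over $\mathcal O_{S^n}$, and $R_Z^*=\mathrm{Hom}_{\mathbb C}(R_Z,\mathbb C)$. Therefore, if $G$ has amplitude in $[\alpha,\beta]$ at all points of $\{t\}\times X_Z$, then so do $\Psi G$ and $\Theta G$ at $(t,Z)$.

## 3. Proof of Theorem A

If $nk=0$, the theorem follows from (2). Assume $n,k\ge1$, and write
$$Y=H_n\times H_k,\qquad\mathcal J=\mathcal J_{n,k},\qquad\mathcal A=\Theta_k(\mathcal I_n^{\boxtimes k}),\qquad\mathcal B=\Psi_n\Psi_k(\mathcal C_{n,k}).$$
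By (2), the natural maps $\mathcal I_n^{\boxtimes k}\to\mathcal O$ and $\mathcal C_{n,k}\to\mathcal O$ induce maps $\mathcal A\to\mathcal O_Y$ and $\mathcal B\to\mathcal O_Y$. We prove that $\mathcal A$ and $\mathcal B$ are sheaves, and that these maps are injective with image $\mathcal J$.

### 3.1. The incidence locus

For a closed point $(Z,W)\in D$, let $\Sigma=\operatorname{supp}Z\cap\operatorname{supp}W$. The *type* of $(Z,W)$ is the pair $(a,b)$, where $a\ge1$ and $b\ge1$ are the lengths of the parts of $Z$ and $W$ supported on $\Sigma$.

Let $N\subset D$ be the closed subset where $Z$ is non-reduced, or $W$ is non-reduced, or $|\Sigma|\ge2$.

**Lemma 1.** *Let $\eta\in D$ be a scheme point of codimension $h$ in $Y$. Its closure contains a closed point of some type $(a,b)$ with $a+b\le h$. If $\eta\in N$, then $h\ge3$. Finally, $D\setminus N$ is dense in $D$.*

*Proof.* For $s\in\operatorname{supp}Z\cup\operatorname{supp}W$, let $z_s$ and $w_s$ be the lengths of $Z$ and $W$ at $s$. Partition $D$ into finitely many constructible strata according to the multiset of pairs $(z_s,w_s)$.

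By (F1), the point $s$ contributes $z_s+w_s$ to the dimension of the stratum if $s\in\Sigma$, and $z_s+w_s+1$ otherwise. So the stratum has codimension
$$a+b+\sum_{s\notin\Sigma}(z_s+w_s-1).$$
This is at least $a+b$, and it is at least $3$ for the strata in $N$. Some stratum contains a dense open subset of $\overline{\{\eta\}}$, which gives the first two claims.

Let $\Xi_n\subset H_n\times S$ be the universal subscheme. Then $\Xi_n\times\Xi_k$ is finite and flat over $Y$. Its subscheme $\Xi_n\times_S\Xi_k$ is locally cut out by two equations and has image $D$. Hence every component of $D$ has codimension at most $2$, and none lies in $N$. ∎

**Lemma 2.** *On $Y\setminus N$, the maps to $\mathcal O_Y$ identify both $\mathcal A$ and $\mathcal B$ with $\mathcal J$.*

*Proof.* Where the supports are disjoint, the maps $\mathcal I_n^{\boxtimes k}\to\mathcal O$ and $\mathcal C_{n,k}\to\mathcal O$ are isomorphisms.

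At a point of $D\setminus N$, both subschemes are reduced, so the McKay functors are the identity nearby. A corresponding point of $S^n\times S^k$ lies on exactly one diagonal $\Delta=\{x_i=y_j\}$. Near it, $\mathcal I_n^{\boxtimes k}$ is the ideal of $\Delta$, and $\mathcal C_{n,k}=[\mathcal O\to\mathcal O_\Delta]$. ∎

### 3.2. Proof of (i)

**Lemma 3.** *At a point $(Z,W)$ of type $(a,b)$, the complex $\mathcal A$ has amplitude in $[-b,0]$. If $a=1$ and $b\ge2$, it has amplitude in $[1-b,0]$.*

*Proof.* The ideal $I_Z\subset\mathcal O_S$ has projective dimension at most $1$, and it is trivial away from $Z$. Each point of $X_W$ has exactly $b$ coordinates in $\operatorname{supp}Z$. The first claim follows from (3).

Now suppose $a=1$. Then $\Sigma=\{s\}$ and $I_{Z,s}=\mathfrak m_s=(u,v)$ for local parameters $u,v$. Choose $y\in X_W$ with $y_1=\dots=y_b=s$. Let $\Gamma\supset\mathfrak S_b$ be its stabilizer, and let $R$ be the local ring of $X_W$ at $y$.

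Resolve $\mathfrak m_s$ by the Koszul complex $[\mathcal O\to\mathcal O^2]$ in degrees $-1,0$. By (3), the derived fibre of $\mathcal A$ is
$$\Big(R^*\otimes\bigotimes_{j=1}^b\mathrm{pr}_j^*[\mathcal O\to\mathcal O^2]\Big)^\Gamma .$$
Before taking invariants, the term of degree $-b$ is $R^*\otimes\mathrm{sgn}_b$. The components of the differential on this term are, up to sign, multiplication by $u_j=\mathrm{pr}_j^*u$ and $v_j=\mathrm{pr}_j^*v$. So the cohomology of the fibre in degree $-b$ is
$$(\bar R^*\otimes\mathrm{sgn}_b)^\Gamma,\qquad\bar R=R/(u_1,v_1,\dots,u_b,v_b).$$
The group $\mathfrak S_b$ acts trivially on $\bar R$, because $\operatorname{Spec}\bar R$ is a subscheme of $\{s\}^b\times S^{k-b}$. Hence these invariants vanish when $b\ge2$. ∎

Let $\eta\in D$ have codimension $h$. Lemmas 1 and 3 give
$$\mathcal A\text{ has amplitude in }[1-h,0]\text{ at }\eta,\quad\text{and in }[2-h,0]\text{ if }\eta\in N.\tag{4}$$
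For the second bound there are three cases. If $a\ge2$, then $b\le h-2$. If $a=1$ and $b\ge2$, then $b-1\le h-2$. If $a=b=1$, use $h\ge3$.

The complex $\mathcal A$ has no cohomology in positive degrees. Its cohomology in negative degrees is supported in $D$. If that support were nonempty, (4) and (F4) would give a contradiction at one of its generic points. So $\mathcal A$ is a sheaf.

By (4) and the Auslander–Buchsbaum formula, $\mathcal A$ has depth at least $1$ at each point of $D$. The kernel of $\mathcal A\to\mathcal O_Y$ is supported in $D$, so it is zero. Thus $\mathcal A$ is an ideal sheaf.

At each point of $N$, the sheaf $\mathcal A$ has depth at least $2$. Therefore $\mathcal O_Y/\mathcal A$ has no associated point in $N$. Away from $N$ it equals $\mathcal O_D$, by Lemma 2. So $\mathcal A$ defines the reduced closure of $D\setminus N$, which is $D$ by Lemma 1. This proves (i).

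The definition of $\mathcal J$ is symmetric in the two factors of $Y$. We may therefore apply (i) and Lemma 3 with the factors in either order:
$$\text{at a point of type }(a,b),\ \ \mathcal J\text{ has amplitude in }[-c,0],\ \text{ where }c=\min(a,b).\tag{5}$$

### 3.3. The amplitude of $\mathcal B$

**Lemma 4.** *At a point $(Z,W)$ of type $(a,b)$, with $c=\min(a,b)$, the complex $\mathcal B$ has amplitude in $[-c,\max(0,c-2)]$.*

*Proof.* If $\Delta_M$ meets $X_Z\times X_W$, then $r=|M|\le c$. The shifted sheaf $\mathcal O_{\Delta_M}[-r]$ has amplitude in $[-r,r]$. By (3), this gives the lower bound.

For the upper bound it suffices, by symmetry, to prove the bound $\max(0,a-2)$. By (3) we may replace $S$ by an affine open subset $\operatorname{Spec}A$ containing $Z$ and $W$. The derived fibre of $\mathcal B$ is then
$$(R_Z\otimes^L_{A^{\otimes n}}G)^{\mathfrak S_n},\qquad G=(\mathcal C_{n,k}\otimes_{A^{\otimes k}}R_W)^{\mathfrak S_k}.\tag{6}$$
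The tensor product defining $G$ need not be derived, because each $\Delta_M$ is flat over $S^k$.

*Step 1: the terms of $G$.* For $r\le\min(n,k)$, the matchings with a given projection $\tau\subset[n]$ of size $r$ form one $\mathfrak S_k$-orbit, with stabilizer $\mathfrak S_{k-r}$. Hence
$$G^r=\bigoplus_{|\tau|=r}R_\tau\otimes A^{\otimes([n]\setminus\tau)}\otimes\det\mathbb C^\tau,\qquad R_\tau\cong R_W^{\mathfrak S_{k-r}}.$$
Here $\mathfrak S_{k-r}$ permutes $y_{r+1},\dots,y_k$, and the variables $x_i$ with $i\in\tau$ act as $y_1,\dots,y_r$. For larger $r$ we have $G^r=0$.

The map $A^{\otimes r}\to R_W^{\mathfrak S_{k-r}}$ is surjective, by the following argument from [K1, §3]. The algebra $(A^{\otimes k})^{\mathfrak S_{k-r}}$ is generated over $A^{\otimes r}$ by the sums $\sum_{j>r}g(y_j)$ with $g\in A$. In $R_W$, the full sum $\sum_{j=1}^kg(y_j)$ lies in $R_W^{\mathfrak S_k}=\mathbb C$. So each generator lies in the image of $A^{\otimes r}$.

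This surjection factors through $\mathcal O_W^{\otimes r}$. Indeed, $X_k$ is reduced, so each projection $X_k\to H_k\times S$ factors through $\Xi_k$.

*Step 2: comparison with a complex exact in positive degrees.* Let $F=[A\to\mathcal O_W]^{\otimes n}$, with $A$ in degree $0$ and tensor products over $\mathbb C$. By Künneth, $F$ has cohomology only in degree $0$. Its terms are
$$F^r=\bigoplus_{|\tau|=r}\mathcal O_W^{\otimes\tau}\otimes A^{\otimes([n]\setminus\tau)}\otimes\det\mathbb C^\tau .$$
Step 1 gives equivariant surjections $F^r\to G^r$. They form a chain map. Indeed, in both complexes the summands are cyclic $A^{\otimes n}$-modules, and the differential sends the generator $1_\tau\otimes\xi$ to $\sum_{i\notin\tau}1_{\tau\cup\{i\}}\otimes(e_i\wedge\xi)$.

For $r\le\min(n,k)$, the map on $\mathfrak S_n$-invariants in degree $r$ is the surjection
$$\Lambda^r\mathcal O_W\longrightarrow\big(R_W^{\mathfrak S_{k-r}}\otimes\mathrm{sgn}_r\big)^{\mathfrak S_r}$$
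tensored with $\mathrm{Sym}^{n-r}A$. Both spaces in this display have dimension $\binom kr$, since $R_W$ is the regular representation. So the map is bijective. For larger $r$, the invariants of both $F^r$ and $G^r$ vanish.

Thus $U=\ker(F\to G)$ satisfies $U^{\mathfrak S_n}=0$. We also have $H^i(G)\cong H^{i+1}(U)$ for $i\ge1$. This has two consequences.

- $H^i(G)^{\mathfrak S_n}=0$ for all $i\ge1$.
- $H^i(G)$ vanishes near $X_Z$ for all $i\ge a$. Indeed, a point of $X_Z$ has exactly $a$ coordinates in $\operatorname{supp}W$, so $F^r$ and $U^r$ vanish near it for $r>a$.

*Step 3: conclusion.* By the second consequence, the fibre (6) lies in degrees at most $a-1$. This settles the case $a=1$.

The cohomology of (6) in degree $a-1$ is $(R_Z\otimes H^{a-1}(G))^{\mathfrak S_n}$, with the ordinary tensor product over $A^{\otimes n}$. Since $R_Z$ is a quotient of $A^{\otimes n}$, this is a quotient of $H^{a-1}(G)^{\mathfrak S_n}$. For $a\ge2$ it vanishes, by the first consequence. ∎

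### 3.4. Proof of (ii)

Let $\eta\in N$ have codimension $h$. By Lemma 1, (5) and Lemma 4, there is an integer $c\ge1$ with
$$h\ge\max(3,2c)\tag{7}$$
such that, at $\eta$, the sheaf $\mathcal J$ has amplitude in $[-c,0]$ and $\mathcal B$ has amplitude in $[-c,\max(0,c-2)]$.

We first extend the isomorphism $\mathcal J\cong\mathcal B$ of Lemma 2 across $N$. Put $\mathcal F=\mathcal J^\vee\otimes\mathcal B$, using the derived dual. At $\eta$ it is represented by free modules in degrees at least $-c$. The local cohomology of $\mathcal O_{Y,\eta}$ is concentrated in degree $h$, so
$$H^i_{\mathfrak m_\eta}(\mathcal F_\eta)=0\quad\text{for }i<h-c .$$
By (7), $h-c\ge2$. This holds for every $\eta\in N$. The coniveau spectral sequence has first page made of these local cohomology groups and converges to $H^*_N(Y,\mathcal F)$. It follows that $H^i_N(Y,\mathcal F)=0$ for $i\le1$. Hence restriction
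$$\mathrm{Hom}_Y(\mathcal J,\mathcal B)\to\mathrm{Hom}_{Y\setminus N}(\mathcal J,\mathcal B)$$
is bijective, and we obtain an extension $f:\mathcal J\to\mathcal B$.

The cone of $f$ is supported in $N$. Suppose it is nonzero, and let $\eta$ be a generic point of its support, with $h$ and $c$ as above. At $\eta$ the cone has cohomology of finite length, and amplitude in $[-c-1,\max(0,c-2)]$.

This interval has length $2$ if $c=1$, and length $2c-1$ if $c\ge2$. In both cases the length is less than $h$, by (7). So the cone is exact at $\eta$ by (F4), a contradiction.

Thus $f$ is an isomorphism. The composite $\mathcal J\to\mathcal B\to\mathcal O_Y$ is the inclusion on the dense open set $Y\setminus N$, and hence everywhere. This proves (ii), and Theorem A. ∎

Both isomorphisms are induced by the canonical maps to $\mathcal O_Y$. They are therefore equivariant for any algebraic group acting on $S$.

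## 4. The Ext operator

From now on $S$ is projective, except where we restrict kernels to $\mathbb C^2$.

### 4.1. Proof of Theorem B

We need two properties of $\nabla_k$.

First, $L^{\boxtimes k}$ descends to a line bundle on $\mathrm{Sym}^kS$. By the projection formula, $\Phi_k$ and $\Psi_k$ intertwine tensoring by its pull-backs to $H_k$ and $S^{\langle k\rangle}$. So $\nabla_k$ commutes with $-\otimes L^{\boxtimes k}$.

Second, let $\pi$ denote projection to a parameter space $T$. The adjunctions of §2.1 hold in the relative form
$$\pi_*\mathcal Hom(\Theta G,F)\cong\pi_*\mathcal Hom(G,\Phi F),\qquad\pi_*\mathcal Hom(\Psi G,F)\cong\pi_*\mathcal Hom(G,\Psi^{-1}F).$$
So $\nabla_k$ preserves $\pi_*\mathcal Hom$.

Take $T=H_n\times H_m$, and let $\pi$ be the projection along $S^{\langle k\rangle}$. Then
$$\begin{aligned}
\mathrm{Sym}^k\mathsf H_L&\cong\pi_*\mathcal Hom\big(\mathcal I_n^{\boxtimes k},\ \mathcal I_m^{\boxtimes k}\otimes L^{\boxtimes k}\big)\\
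&\cong\pi_*\mathcal Hom\big(\Psi_n\mathcal C_{n,k},\ \Psi_m\mathcal C_{m,k}\otimes L^{\boxtimes k}\big)\\
&\cong\pi_*\big(\Theta_n(\mathcal C_{n,k}^\vee)\otimes\Psi_m\mathcal C_{m,k}\otimes L^{\boxtimes k}\big)\\
&\cong\Theta_n\Psi_m(\mathcal K_k).
\end{aligned}\tag{8}$$
The first line is the Künneth formula; this is the idea of [CNO, Theorem 1]. The second uses Theorem A and the two properties of $\nabla_k$. The third is (2). The fourth follows from base change and the projection formula.

The transpose of $\Theta_n$ is $\Psi_n^{-1}$. So (8) says that $\Psi_m^{-1}\mathbb W_k\Psi_n$ has kernel $\mathcal K_k$.

Now filter both matching complexes by their brutal truncations. Put $\delta=\mathcal O_\Delta[-1]$ on $S\times S$, so that $\delta^\vee=\Delta_*K^{-1}[-1]$. The summand $\mathcal O_{\Delta_M}\otimes\det\mathbb C^M[-|M|]$ is the external product of one copy of $\delta$ for each edge of $M$ and one copy of $\mathcal O_S$ for each unmatched index. The factor $\det\mathbb C^M$ is exactly the Koszul sign for permuting the edges.

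Before taking $\mathfrak S_k$-invariants, the associated graded object of $\mathcal K_k$ is therefore a direct sum over pairs of matchings $M\subset[n]\times[k]$ and $M'\subset[m]\times[k]$. View such a pair as a graph with vertices $x\in[n]$, $y\in[k]$ and $z\in[m]$. By Künneth, its summand is the external product of the following contributions of the connected components.

| Component | Number of such components | Contribution after push-forward along $y$ |
|---|---|---|
| $x$ | $n-d-i$ | $\mathcal O$ on the $x$-factor |
| $x - y$ | $i$ | $LK^{-1}[-1]$ on the $x$-factor |
| $x - y - z$ | $d$ | $\Delta_*(LK^{-1})[-2]$ on the $(x,z)$-factors |
| $y - z$ | $j$ | $L[-1]$ on the $z$-factor |
| $z$ | $m-d-j$ | $\mathcal O$ on the $z$-factor |
| $y$ | $e$ | $R\Gamma(S,L)$ |

Here $d+e+i+j=k$. The graphs with given $(d,e,i,j)$ form a single orbit of $\mathfrak S_n\times\mathfrak S_k\times\mathfrak S_m$. The stabilizer is the product of the six symmetric groups permuting components of the same kind. Duality and the Künneth isomorphism are compatible with permutations of factors, so the stabilizer acts on the external product by the Koszul sign rule.

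Taking $\mathfrak S_k$-invariants, the orbit contributes $\mathrm{Sym}^eR\Gamma(S,L)$ tensored with
$$\mathrm{Ind}\Big(\mathcal O^{\boxtimes(n-d-i)}\boxtimes(LK^{-1}[-1])^{\boxtimes i}\boxtimes\big(\Delta_*(LK^{-1})[-2]\big)^{\boxtimes d}\boxtimes(L[-1])^{\boxtimes j}\boxtimes\mathcal O^{\boxtimes(m-d-j)}\Big).$$
The induction is from $\mathfrak S_{n-d-i}\times\mathfrak S_i\times\mathfrak S_d\times\mathfrak S_j\times\mathfrak S_{m-d-j}$ to $\mathfrak S_n\times\mathfrak S_m$, with $\mathfrak S_d$ embedded diagonally. By Frobenius reciprocity, this contribution is the kernel of (1). ∎

### 4.2. Proof of Corollary C

The series $\sum_ku^k[\mathrm{Sym}^kF]$ is multiplicative in the class of a perfect complex $F$. Since $[\mathsf H_L]=[R\Gamma(S,L)]-\mathsf E_L$, we get
$$\sum_ku^k[\mathrm{Sym}^k\mathsf H_L]=\Big(\sum_eu^e[\mathrm{Sym}^eR\Gamma(S,L)]\Big)\sum_k(-u)^k\Lambda^k\mathsf E_L .$$
Sum the classes of the kernels (1) with weights $u^{d+e+i+j}$. The same series in $e$ factors out. It has constant term $1$, so it can be cancelled, and this gives the stated formula. Every step is equivariant. ∎

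### 4.3. Comparison with Carlsson–Nekrasov–Okounkov

This subsection is not used in the proofs. The McKay functors are local over symmetric powers. So our identities of kernels for $(\mathbb P^2,\mathcal O(-1))$ restrict to $\mathbb C^2$.

Let the coordinates have torus weights $q,t$, and put $\kappa=(1-q)(1-t)$. Identify the localized K-theory of the stacks $(\mathbb C^2)^{\langle n\rangle}$ with symmetric functions by taking global sections. In plethystic notation, $\sum_j\mathsf P^j_E$ is multiplication by $\mathrm{Exp}[EX/\kappa]$. The operators $\sum_j\mathsf Q^j_E$ and $\mathsf T_E$ send $f[X]$ to $f[X+E]$ and $f[EX]$ respectively.

The term of $\mathcal C_{n,k}$ in degree $r$ is the kernel of $\mathsf P_{\mathcal O}^{k-r}\mathsf T_{\mathcal O[-1]}\mathsf Q_{\mathcal O}^{n-r}$. So for the operator $\mathsf V$ with kernel $\bigoplus_k\mathcal I^{\boxtimes k}$, Theorem A gives
$$\mathsf V\Phi^{-1}f=\nabla\big(\mathrm{Exp}[X/\kappa]\,f[1-X]\big).$$
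By [H1], $\omega\cong\rho^*(\det\mathcal O^{[n]})^{-1}\otimes\mathrm{sgn}$. Thus $\nabla$ is the sign twist followed by the operator corresponding under $\Phi$ to tensoring by $\det\mathcal O^{[n]}$. The displayed formula is therefore [CNO, Theorem 2].

Transposition exchanges $\Psi$ with $\Phi$, and $\mathsf P$ with $\mathsf Q$. The transpose of Corollary C reads
$$\Phi\,\mathsf W(u)^{\rm tr}\,\Phi^{-1}f=\Big(\frac u{qt}\Big)^{L_0}\Big(\mathrm{Exp}\Big[\frac{(qt/u-1)X}{\kappa}\Big]\,f[X+1-u]\Big).$$
This is [CNO, Corollary 1], up to the powers of $\sqrt{qt}$ in their normalization.

## 5. Reciprocity and tautological bundles

For $G'\in D^b(S^{\langle k\rangle})$, define
$$\mathsf M_n(G')=\pi_*(\mathcal I_n^{\boxtimes k}\otimes G')\in D^b(H_n).$$
The symmetry of $\mathcal J_{n,k}$ lets us exchange the number of points with the number of tensor factors.

**Proposition 5 (reciprocity).** *Let $S$ be any smooth projective surface. For all $G\in D^b(S^{\langle n\rangle})$ and $G'\in D^b(S^{\langle k\rangle})$,*
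$$H^*\big(H_n,\ \Psi G\otimes\mathsf M_n(G')\big)\cong H^*\big(H_k,\ \Psi G'\otimes\mathsf M_k(G)\big).$$

*Proof.* By Theorem A(i), $\mathcal I_n^{\boxtimes k}\cong\Phi_k\mathcal J_{n,k}$. Since $\Psi_k$ is the transpose of $\Phi_k$, the complex $\mathsf M_n(G')$ is the push-forward of $\mathcal J_{n,k}\otimes\Psi G'$ along $H_k$. So the left side equals
$$H^*\big(H_n\times H_k,\ \mathcal J_{n,k}\otimes(\Psi G\boxtimes\Psi G')\big).$$
By symmetry, so does the right side. ∎

For a symmetry of this kind at the level of Euler characteristics, see [Ar].

*Proof of Theorem D.* For a vector bundle $F$ on $S$ there is an exact triangle
$$\mathsf M_n(F)\to R\Gamma(S,F)\otimes\mathcal O_{H_n}\to F^{[n]}.\tag{9}$$

Let $1\le k\le n$. Apply Proposition 5 with $G=\mathcal O$ and $G'=\mathrm{Ind}_1^{\mathfrak S_k}(F_1\boxtimes\dots\boxtimes F_k)$. By Künneth,
$$\mathsf M_n(G')=\bigotimes_{i=1}^k\mathsf M_n(F_i),\qquad\mathsf M_k(G)=\mathrm{Sym}^n\,\mathsf M_k(\mathcal O_S).$$

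By hypothesis $R\Gamma(S,\mathcal O)=\mathbb C$. So (9) on $H_k$ gives $\mathsf M_k(\mathcal O_S)=\mathcal Q[-1]$, where $\mathcal Q=\mathcal O^{[k]}/\mathcal O$. The unit section of $\mathcal O^{[k]}$ vanishes nowhere, so $\mathcal Q$ is a vector bundle of rank $k-1<n$. Hence
$$\mathsf M_k(G)=\Lambda^n\mathcal Q[-n]=0 .$$
Reciprocity now yields
$$H^*\Big(H_n,\ \bigotimes_{i=1}^k\mathsf M_n(F_i)\Big)=0\qquad\text{for }1\le k\le n.\tag{10}$$

Consider the natural map
$$\bigotimes_iR\Gamma(S,F_i)\otimes\mathcal O_{H_n}\longrightarrow\bigotimes_iF_i^{[n]}.$$
By (9), its cone is an iterated extension of the complexes
$$\bigotimes_{i\notin\tau}R\Gamma(S,F_i)\otimes\bigotimes_{i\in\tau}\big(\mathsf M_n(F_i)[1]\big),\qquad\emptyset\ne\tau\subset[k].$$
Each of these has zero hypercohomology, by (10) applied to the bundles indexed by $\tau$. Also $R\Gamma(H_n,\mathcal O)=\mathrm{Sym}^nR\Gamma(S,\mathcal O)=\mathbb C$, by (2) and (F3). This proves the first assertion.

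When all the $F_i$ are equal, the natural map is $\mathfrak S_k$-equivariant. Taking isotypic components gives the assertion about Schur functors. ∎
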